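\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{Tr}

\title{Sharp Hardy inequalities for Stein kernels and the optimal KLS constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~Milman recently conjectured a sharp inequality for the moment map of a log-concave measure. It would show that the optimal constant in the Kannan-Lov\'asz-Simonovits (KLS) inequality is $5$. We prove his conjecture for all products of one-dimensional measures. For a general log-concave measure we prove a diagonal version, which loses a factor of $2$. The main ingredient is a sharp Hardy inequality for Stein kernels on the line. The full conjecture is not settled here.
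\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Log-concave measures, moment maps, Stein kernels, Hardy inequalities.

\section{Introduction}

How large can the Poincar\'e constant of an isotropic, log-concave probability measure be? Here $\mu = e^{-V}dx$ is \emph{log-concave} if $V$ is convex, and \emph{isotropic} if it is centered with identity covariance. Its Poincar\'e constant $C_P(\mu)$ is the least $C$ for which $\Var_\mu(f) \leq C \int |\nabla f|^2 d\mu$ for all smooth $f$. Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured a bound that does not depend on the dimension $n$.

Eldan's stochastic localization \cite{Eldan} led, through the works of Lee and Vempala \cite{LV}, Chen \cite{Chen} and Klartag and Lehec \cite{KL}, to Klartag's estimate $C_P(\mu) \leq C \log n$ in \cite{K}. The moment-map arguments of Chen and Klartag \cite{CK} and Letwin \cite{Letwin} lowered this to $C\sqrt{\log n}$. The conjecture was then proved by Bizeul, Klartag and Lehec \cite{BKL}, Song and Zhang \cite{SZ}, and Balasubramanian and Kasiviswanathan \cite{BK}. What remains is the value of the constant. It is at least $5$, by an example that E.~Milman \cite{M} learned from Bizeul, and the same note proposes a route to a matching upper bound. We describe it next.

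Call $\mu$ \emph{regular} if it is isotropic, $V$ is smooth, and $m \cdot \id \leq \nabla^2 V \leq M \cdot \id$ for some $m, M > 0$. By Cordero-Erausquin and Klartag \cite{CEK}, there is a convex function $\varphi$, unique up to translation, such that $\nabla\varphi$ pushes $e^{-\varphi}dz$ forward to $\mu$. Set
$$ \tau = \nabla^2\varphi \circ (\nabla\varphi)^{-1}, \qquad \Gamma(f,h) = \langle \tau \nabla f, \nabla h\rangle, \qquad \Gamma(f) = \Gamma(f,f). $$
The positive-definite matrix field $\tau$ is a Stein kernel for $\mu$, see Fathi \cite{F}. Milman's conjecture states that for every regular $\mu$ and every smooth, compactly supported field $v: \RR^n \to \RR^n$,
\begin{equation}
\sum_{i=1}^n \Var_\mu(v_i) \leq 4 \int_{\RR^n} \sum_{i,j=1}^n (\tau^{-1})_{ij} \, \Gamma(v_i,v_j) \, d\mu. \label{conj}
\end{equation}
He shows that (\ref{conj}) implies $C_P(\mu) \leq 5$, and he proves it with $160$ in place of $4$. He also notes that products of exponential measures rule out any constant smaller than $4$. We establish the sharp inequality for every product measure.

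\begin{theorem}\label{thm1}
Let $\mu$ be a product of $n$ regular log-concave probability measures on $\RR$. Then (\ref{conj}) holds for all smooth, compactly supported fields $v$.
\end{theorem}

For a product measure the matrix $\tau$ is diagonal. Without any product structure, we can treat the inequality in which $\tau$ is replaced by its diagonal before it is inverted.

\begin{theorem}\label{thm2}
Let $\mu$ be any regular log-concave probability measure on $\RR^n$. Then, in any orthonormal coordinates and for all smooth, compactly supported fields $v$,
$$ \sum_{i=1}^n \Var_\mu(v_i) \leq 8 \int_{\RR^n} \sum_{i=1}^n \frac{\Gamma(v_i)}{\tau_{ii}} \, d\mu. $$
In particular, (\ref{conj}) holds with $8$ in place of $4$ whenever $v$ takes its values in a fixed line.
\end{theorem}

These results fall short of the goal. They do not prove (\ref{conj}) in general, and they do not improve the known bounds on $C_P(\mu)$ for general $\mu$. Theorem \ref{thm1} also does not reduce to the tensorization of the Poincar\'e inequality, because the derivative $\partial_j v_i$ carries the weight $\tau_{jj}/\tau_{ii}$, which can be small.

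The new ingredient is one-dimensional. A centered probability density $\rho$ on $\RR$ has a Stein kernel given by
\begin{equation}
\tau(x) \rho(x) = \int_x^\infty s \rho(s) \, ds, \label{stein}
\end{equation}
and this agrees with the definition above.

\begin{theorem}[``sharp Hardy inequality'']\label{thm3}
Let $\mu$ be an isotropic, log-concave probability measure on $\RR$ and let $0 < \alpha \leq 1/2$. Then for any compactly supported Lipschitz function $F$,
\begin{equation}
\alpha(1-\alpha) \int \tau F^2 d\mu \leq \int \tau (F')^2 d\mu + \alpha \int F^2 d\mu. \label{hardy}
\end{equation}
For each such $\alpha$, the constant $\alpha(1-\alpha)$ is optimal for the centered exponential measure.
\end{theorem}

An inequality of the form (\ref{hardy}), for symmetric matrix fields in $\RR^n$, is the key step of \cite{M}. There $\alpha = 1/8$ and the constant on the left is $1/80$. The passage from such an inequality to (\ref{conj}) is also taken from \cite{M}. It allows $\alpha$ to be as large as $1/2$, and at exactly this value Theorem \ref{thm3} gives the constant $1/4$.

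In Section \ref{sec2} we prove a pointwise bound for $\tau'$, and use it in a maximum principle for the ground state of (\ref{hardy}). Maximum principles have been applied to transport maps by Caffarelli \cite{Caf} and to moment maps by Klartag \cite{Kmom}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}.

We write $\EE$ for integration against $\mu$, and $\cE(f) = \EE\,\Gamma(f)$. For $f \geq 0$ we set $\Ent(f) = \EE f \log f - \EE f \cdot \log \EE f$. The norm $\|\cdot\|_p$ is that of $L^p(\mu)$.

\section{Ground states on the line}\label{sec2}

In this section $\mu = e^{-V}dx$ is a regular log-concave probability measure on $\RR$. By (\ref{stein}), the function $\tau$ is smooth and positive, and
\begin{equation}
(\tau e^{-V})' = -x e^{-V}, \qquad \EE \tau = \EE x^2 = 1. \label{basic}
\end{equation}

\begin{lemma}\label{bounded}
The function $\tau$ lies between two positive constants, which may depend on $\mu$.
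\end{lemma}

\begin{proof}
By reflection and continuity it suffices to consider large positive $x$. Then $mx/2 \leq V'(x) \leq 2Mx$. For $u \geq 0$ we have
$$ V'(x) u \leq V(x+u) - V(x) \leq V'(x) u + Mu^2/2. $$
Insert these bounds into $\tau(x) = \int_0^\infty (x+u) e^{V(x) - V(x+u)} du$. The first gives $\tau \leq x/V' + 1/(V')^2$. The second, used for $0 \leq u \leq 1/x$, gives $\tau(x) \geq e^{-3M}$ once $x \geq 1$.
\end{proof}

Log-concavity enters the argument through the next inequality. For the centered exponential measure, where $\tau(x) = x+1$, it is an identity.

\begin{proposition}\label{pointwise}
For all $x \in \RR$,
\begin{equation}
\tau'(x)^2 + x \tau'(x) \leq \tau(x). \label{pw}
\end{equation}
Consequently, if $0 < s \leq \tau'(x)$ then $s^2 + xs \leq \tau(x)$.
\end{proposition}

\begin{proof}
Denote $q = \tau'$ and $R = \tau - q^2 - xq$. By (\ref{basic}) we have $q = \tau V' - x$. Differentiating this relation and the definition of $R$, we find
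\begin{equation}
\tau q' = \tau^2 V'' - R, \qquad R' = -(x+2q) q'. \label{system}
\end{equation}
Suppose that $R(x_0) < 0$. Then $q(x_0)$ and $x_0 + q(x_0)$ are non-zero and have the same sign. After reflecting $\mu$ if necessary, both are positive.

Let $[x_0,x_1)$ be the maximal interval starting at $x_0$ on which $R < 0$. Since $V'' \geq 0$, the first equation in (\ref{system}) shows that $q' > 0$ there. Hence $q \geq q(x_0)$ and $x + 2q > 0$ on this interval, and the second equation shows that $R$ decreases. Therefore $x_1 = \infty$. But then $\tau' \geq q(x_0) > 0$ on a half-line, contrary to Lemma \ref{bounded}. This proves (\ref{pw}).

For the last assertion, if $s + x \leq 0$ then $s(s+x) \leq 0 < \tau$. Otherwise $s(s+x) \leq q(q+x) \leq \tau$.
\end{proof}

For $a \geq 0$ define
\begin{equation}
\kappa(a) = \sup \left\{ a \, \EE \tau F^2 - \EE \tau (F')^2 \, ; \, F \in H^1(\mu), \ \EE F^2 = 1 \right\}. \label{kappa}
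\end{equation}
Since $\tau$ is bounded, $\kappa$ is a continuous function of $a$. Moreover $\kappa(0) = 0$, and testing $F \equiv 1$ shows that $\kappa(a) \geq a$.

The embedding of $H^1(\mu)$ into $L^2(\mu)$ is compact, because the Schr\"odinger potential $(V')^2/4 - V''/2$ tends to infinity. By Lemma \ref{bounded} the supremum in (\ref{kappa}) is therefore attained, and we may choose a maximizer $F \geq 0$. Writing $\kappa = \kappa(a)$, it satisfies
\begin{equation}
(\tau e^{-V} F')' = (\kappa - a\tau) F e^{-V}. \label{EL}
\end{equation}
Thus $F$ is smooth. It is also positive, since a zero would be a double zero and would force $F \equiv 0$. By (\ref{basic}) and (\ref{EL}), the function $p = F'/F$ solves the Riccati equation
\begin{equation}
\tau p' = xp + \kappa - \tau(a + p^2). \label{riccati}
\end{equation}

\begin{proposition}\label{gradient}
Assume that $a > 0$ and $\kappa = \kappa(a) < 1$. Then for all $x \in \RR$,
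$$ p(x)^2 \leq \frac{a\kappa}{1-\kappa}. $$
\end{proposition}

\begin{proof}
Set $p_* = \sqrt{a\kappa/(1-\kappa)}$. By reflection it is enough to prove that $p \leq p_*$.

Let $x$ be a local maximum of $p$ with $p(x) > 0$, and put $s = p/(a+p^2) > 0$, evaluated at $x$. Since $p'(x) = 0$, equation (\ref{riccati}) and its derivative give
$$ \tau = xs + \frac{\kappa}{a+p^2}, \qquad \tau p'' = (a+p^2)(s - \tau'). $$
As $p''(x) \leq 0$, the second relation shows that $s \leq \tau'(x)$. Proposition \ref{pointwise} then yields $\tau \geq xs + s^2$. Comparing with the first relation,
$$ \frac{\kappa}{a+p^2} \geq \frac{p^2}{(a+p^2)^2}. $$
This is equivalent to $p(x) \leq p_*$. Hence $p$ has no local maximum above the level $p_*$.

Now suppose that $c := p(x_0) > p_*$ for some $x_0$. If $p$ took a value smaller than $c$ on each side of $x_0$, it would have a local maximum above $p_*$. Therefore $p \geq c$ on one of the two half-lines determined by $x_0$.

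If $p \geq c$ on $(-\infty,x_0]$, then $xp + \kappa \leq 0$ for all sufficiently negative $x$. For such $x$, equation (\ref{riccati}) gives $p' \leq -p^2$, that is, $(1/p)' \geq 1$. This is impossible for a function $1/p$ that stays positive as $x \to -\infty$.

If $p \geq c$ on $[x_0,\infty)$, consider $\Phi = \tau e^{-V} F'$, which is positive there. By (\ref{EL}) and the inequality $F \leq F'/c$,
$$ \Phi' \geq -a \tau F e^{-V} \geq -(a/c) \, \Phi. $$
Thus $\Phi$ decays at most exponentially. Since $V$ grows quadratically and $\tau$ is bounded,
$$ \EE \tau (F')^2 \geq \int_{x_0}^\infty \frac{\Phi^2 e^{V}}{\tau} \, dx = \infty, $$
contradicting $F \in H^1(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first treat a regular measure $\mu$. Let $a > 0$ be such that $\kappa = \kappa(a) < 1$. By (\ref{basic}) and (\ref{riccati}),
$$ (\tau p e^{-V})' = (\kappa - a\tau - \tau p^2) e^{-V}. $$
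Both $\tau$ and $p$ are bounded, so the left-hand side integrates to zero over $\RR$. Using $\EE\tau = 1$ and Proposition \ref{gradient},
$$ \kappa = a + \EE \tau p^2 \leq a + \frac{a\kappa}{1-\kappa} = \frac{a}{1-\kappa}. $$
We have shown that
\begin{equation}
\kappa(a)\big(1-\kappa(a)\big) \leq a \qquad \text{whenever } \kappa(a) < 1. \label{quad}
\end{equation}

Let $a_0 = \alpha(1-\alpha)$. If $\kappa(a_0) > \alpha$, then by continuity $\kappa(a) = \alpha$ for some $0 < a < a_0$. Then (\ref{quad}) reads $a_0 \leq a$, a contradiction. Hence $\kappa(a_0) \leq \alpha$, which is (\ref{hardy}). The regularity assumption is removed in the Appendix.

For optimality, let $\mu$ have density $e^{-(x+1)}$ on $[-1,\infty)$, so that $\tau(x) = x+1$. For $F(x) = e^{\beta(x+1)}$ with $0 < \beta < 1/2$,
$$ \EE F^2 = \frac{1}{1-2\beta}, \qquad \EE \tau F^2 = \frac{1}{(1-2\beta)^2}, \qquad \EE \tau (F')^2 = \frac{\beta^2}{(1-2\beta)^2}. $$
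These functions are admissible after a cutoff. The constant on the left of (\ref{hardy}) is therefore at most $\beta^2 + \alpha(1-2\beta)$, which tends to $\alpha(1-\alpha)$ as $\beta$ increases to $\alpha$.
\end{proof}

\section{From Hardy inequalities to variance bounds}\label{sec3}

Let $\mu$ now be a regular log-concave probability measure on $\RR^n$. Equip $\RR^n$ with the Riemannian metric $g = \tau^{-1}$, so that $\Gamma(f) = |\nabla_g f|_g^2$. Let $L$ be the non-negative self-adjoint operator in $L^2(\mu)$ with $\EE f L h = \EE\,\Gamma(f,h)$. We use the following facts, all of which may be found in \cite[Sections 2 and 3]{M}. The curvature bound is due to Kolesnikov \cite{Kol}.

\begin{enumerate}
\item[(i)] The field $\tau$ is smooth and lies between two positive multiples of the identity, and $\EE\tau = \id$. In particular $g$ is complete. The space $C_c^\infty(\RR^n)$ is a core for $L$.
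\item[(ii)] The Poincar\'e inequality $\Var_\mu(f) \leq \cE(f)$ holds on the form domain.
\item[(iii)] The Bakry-\'Emery Ricci curvature of $(\RR^n,g,\mu)$ is at least $g/2$. For $h \in C_c^\infty(\RR^n)$ the Bochner formula gives
$$ \EE |\nabla_g^2 h|_g^2 + \tfrac12 \cE(h) \leq \|Lh\|_2^2. $$
\item[(iv)] Let $D_1,\ldots,D_n$ be the entrywise derivatives along a $g$-orthonormal frame. Then, in the sense of symmetric matrices,
$$ L\tau + \sum_{i=1}^n (D_i\tau) \tau^{-1} (D_i\tau) \leq \tau. $$
\end{enumerate}

By (i), (iii) and the Bakry-\'Emery theorem \cite{BGL}, we also have
\begin{equation}
\Ent(F^2) \leq 4 \, \cE(F) \label{lsi}
\end{equation}
on the form domain. The next lemma is a scalar form of the duality argument in \cite[Section 4]{M}.

\begin{lemma}\label{dual}
Let $T$ be a measurable function on $\RR^n$ that lies between two positive constants. Assume that for all compactly supported Lipschitz functions $F$,
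\begin{equation}
\EE\, T F^2 \leq \lambda \left( \cE(F) + \tfrac12 \EE F^2 \right). \label{key}
\end{equation}
Then $\Var_\mu(f) \leq \lambda \, \EE [\Gamma(f)/T]$ for all $f \in C_c^\infty(\RR^n)$.
\end{lemma}

\begin{proof}
Let $h \in C_c^\infty(\RR^n)$. The function $F = |\nabla_g h|_g$ is Lipschitz and compactly supported, and $\Gamma(F) \leq |\nabla_g^2 h|_g^2$ almost everywhere. By (\ref{key}) and (iii),
$$ \EE\, T\, \Gamma(h) \leq \lambda \left( \EE |\nabla_g^2 h|_g^2 + \tfrac12 \cE(h) \right) \leq \lambda \|Lh\|_2^2. $$
The Cauchy-Schwarz inequality now gives
$$ \big( \EE f Lh \big)^2 = \big( \EE\,\Gamma(f,h) \big)^2 \leq \lambda \, \EE[\Gamma(f)/T] \cdot \|Lh\|_2^2. $$
By (i) and (ii), the functions $Lh$ are dense in the mean-zero subspace of $L^2(\mu)$. Letting $Lh \to f - \EE f$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By the uniqueness of the moment map, $\varphi$ is the sum of the potentials of the factors. Hence $\tau$ is diagonal, and $\tau_{ii}$ is the Stein kernel of the $i$-th factor evaluated at $x_i$.

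Fix $i$ and a compactly supported Lipschitz function $F$ on $\RR^n$. Apply Theorem \ref{thm3} with $\alpha = 1/2$ on each line parallel to the $i$-th axis, and integrate over the remaining coordinates. This gives
$$ \EE \tau_{ii} F^2 \leq 4\, \EE \tau_{ii} (\partial_i F)^2 + 2\, \EE F^2 \leq 4 \left( \cE(F) + \tfrac12 \EE F^2 \right). $$
Lemma \ref{dual} therefore yields $\Var_\mu(v_i) \leq 4 \, \EE[\Gamma(v_i)/\tau_{ii}]$. Summing over $i$ we obtain (\ref{conj}), since $\tau$ is diagonal.
\end{proof}

For a general measure we replace Theorem \ref{thm3} by a moment estimate. The bound on the second moment in its proof is the rank-one case of an estimate of Letwin \cite{Letwin}, which builds on \cite{CK}. The passage to higher moments is a Herbst-type argument.

\begin{proposition}\label{moments}
Let $\theta \in \RR^n$ be a unit vector and set $T = \langle \tau\theta,\theta\rangle$. Then $\|T\|_p \leq p/\sqrt2$ for all $p \geq 2$, and $\EE e^{T/2} < e^2$.
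\end{proposition}

\begin{proof}
By the Cauchy-Schwarz inequality,
$$ (D_i T)^2 \leq T \, \big\langle \tau^{-1}(D_i\tau)\theta, (D_i\tau)\theta \big\rangle. $$
Together with (iv), this shows that
$$ LT + \Gamma(T)/T \leq T. $$
Let $p \geq 2$, and let $0 \leq \chi \leq 1$ be a smooth cutoff function. Multiply the last inequality by $\chi^2 T^{p-1}$ and integrate by parts. With $I = \EE \chi^2 T^{p-2}\Gamma(T)$ we get
$$ p I \leq \EE T^p + 2 \sqrt{I \cdot \EE\, T^p \Gamma(\chi)}. $$
In view of (i), we may let $\chi \to 1$ with $\Gamma(\chi) \to 0$ uniformly. Thus $T^{p/2}$ belongs to the form domain, and
\begin{equation}
\cE(T^{p/2}) = \frac{p^2}{4} \, \EE\, T^{p-2}\Gamma(T) \leq \frac{p}{4} \, \EE T^p. \label{cacc}
\end{equation}

Take $p = 2$ in (\ref{cacc}). Since $\EE T = 1$, inequality (ii) gives $\EE T^2 - 1 \leq \frac12 \EE T^2$, so $\|T\|_2 \leq \sqrt2$. For general $p \geq 2$, by (\ref{lsi}) and (\ref{cacc}),
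$$ \frac{d}{dp} \log \|T\|_p = \frac{\Ent(T^p)}{p^2 \, \EE T^p} \leq \frac1p. $$
Hence $\|T\|_p \leq (p/2)\|T\|_2 \leq p/\sqrt2$.

Finally, set $\varepsilon = \frac32 \log 2 - 1 > 1/32$. Using $k! \geq \sqrt{2\pi k}\,(k/e)^k$,
$$ \EE e^{T/2} \leq \frac32 + \sum_{k \geq 2} \frac{e^{-\varepsilon k}}{\sqrt{2\pi k}} \leq \frac32 + \int_0^\infty \frac{e^{-\varepsilon s}}{\sqrt{2\pi s}} \, ds = \frac32 + \frac{1}{\sqrt{2\varepsilon}} < \frac{11}{2} < e^2. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $T = \langle \tau\theta,\theta\rangle$ for a unit vector $\theta$. By the variational formula for entropy, Proposition \ref{moments} and (\ref{lsi}),
$$ \tfrac12 \EE\, T F^2 \leq \Ent(F^2) + \EE F^2 \cdot \log \EE e^{T/2} \leq 4\,\cE(F) + 2\,\EE F^2. $$
This is (\ref{key}) with $\lambda = 8$. By Lemma \ref{dual}, for all $f \in C_c^\infty(\RR^n)$,
\begin{equation}
\Var_\mu(f) \leq 8 \, \EE \frac{\Gamma(f)}{\langle \tau\theta,\theta\rangle}. \label{scalar}
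\end{equation}
The first assertion follows by taking $\theta = e_i$ and $f = v_i$, and summing over $i$. For the second, write $v = f\theta$ and combine (\ref{scalar}) with $1/\langle\tau\theta,\theta\rangle \leq \langle\tau^{-1}\theta,\theta\rangle$.
\end{proof}

\section{Remarks}

When $n = 1$ the weights in (\ref{conj}) cancel, and Theorem \ref{thm1} becomes the inequality $C_P(\mu) \leq 4$. We make no claim of novelty for this consequence.

Two things separate the results above from the full conjecture. The first is the constant. Our proof of Proposition \ref{pointwise} follows an ordinary differential equation out to infinity, and we have no substitute for it in higher dimensions. The logarithmic Sobolev inequality, which we use instead, accounts for the loss in Theorem \ref{thm2}.

The second is that (\ref{conj}) allows the direction of $v$ to vary from point to point, whereas (\ref{scalar}) controls one fixed direction at a time. For a product measure the eigenvectors of $\tau$ are constant, so this difficulty does not arise. Milman's argument with symmetric matrix fields does handle varying directions, but only for $\alpha < 1/4$. Theorem \ref{thm3} shows that the value $\alpha = 1/2$ is needed to reach the constant $4$ through a Hardy inequality.

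\section{Appendix}

We remove the regularity assumption from Theorem \ref{thm3}. Let $\rho$ be an isotropic log-concave density on $\RR$. Convolve it with the centered Gaussian density of variance $\delta$, multiply by $e^{-\delta x^2/2}$, and normalize. The second derivative of the resulting potential lies between $\delta$ and $\delta + 1/\delta$, as in the approximation lemma of \cite{K}. An affine change of variable, which tends to the identity as $\delta \to 0$, produces a regular density $\rho_\delta$.

These densities converge to $\rho$ in $L^1$ and have second moment one. Hence
$$ \int_{\RR} (1+|s|) \, |\rho_\delta(s) - \rho(s)| \, ds \longrightarrow 0. $$
By (\ref{stein}), their Stein kernels $\tau_\delta$ satisfy $\tau_\delta \rho_\delta \to \tau\rho$ uniformly on $\RR$. For a compactly supported Lipschitz function $F$, each of the three integrals in (\ref{hardy}) therefore converges, and the inequality passes to the limit.

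\end{document}
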